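\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sep}{\mathcal S}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Closed walks, weak separation, and the purity of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Weak separation is the combinatorial counterpart of the quasicommutation of quantum minors \cite{LZ}. A set-system is \emph{pure} if its inclusion-wise maximal weakly separated subsystems all have the same size. The discrete Grassmannian $\binom{[n]}{r}$ is pure \cite{DKK1,OPS}. So is the interior of a Grassmann necklace $\N$, that is, the part of the positroid $\Pos(\N)$ which is weakly separated from $\N$ \cite{OPS}.

The main theorem of Danilov, Karzanov and Koshevoy in \cite{DKK2} says that the interior and the exterior of a necklace are weakly separated from each other. Their paper leaves two problems. The first is to extend the theorem to generalized necklaces, which are simple closed curves with pairwise weakly separated vertices. They solved it in \cite{DKK3}, even for planar graphs with pairwise weakly separated vertices in the Boolean cube; see also Oh and Speyer \cite{OS}. The second \cite[Remark~1]{DKK2} asks whether the whole positroid $\Pos(\N)$ is pure. We know of no earlier answer to it.

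In this paper we first remove both hypotheses on the curve. For an \emph{arbitrary} closed walk in $\binom{[n]}{r}$, two sets that are weakly separated from the walk and have different winding numbers are weakly separated from each other (Theorem~2). The proof is direct and uses no tilings. In this generality the separation statement holds, but purity may fail (Example~1).

Then we answer the second question. The size of a maximal system in the interior of $\N$ is an upper bound for all weakly separated systems in $\Pos(\N)$ (Theorem~3). However, positroids are in general not pure: one positroid can have maximal systems of linear and of quadratic size (Examples 2 and~3). If the permutation $\pi$ of the necklace satisfies $\pi(i)\notin\{i-1,i,i+1\}$ for all $i$, we prove that $\Pos(\N)$ is pure \emph{if and only if} $\pi(i)-i\in\{r-1,r,r+1\}$ modulo $n$ for all $i$ (Theorem~4). Corollary~2 extends this criterion to a wider class, and the closing remark says which positroids remain unclassified.

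\section{Preliminaries}

We regard $[n]$ as cyclically ordered. An \emph{interval} is a set $[a,b]$ of at most $n$ consecutive integers, identified with its image in $[n]$. We write $Aab$ for $A\cup\{a,b\}$, and $1_X$ for the characteristic vector of $X$.\medskip

{\bf Definition.} Sets $X,Y\in\binom{[n]}{r}$ are (weakly) \emph{separated}, written $X\|Y$, if they have no \emph{alternating quadruple}, that is, no cyclically ordered $a,b,c,d$ with $a,c\in X-Y$ and $b,d\in Y-X$. A system is separated if its members are pairwise separated.\medskip

Sets with $|X-Y|=1$ are called \emph{neighbors}; they are separated. An interval is separated from every set of its size. Taking complements preserves separation. We use two known facts.\medskip

{\bf Theorem 1.} \cite{DKK1,OPS} {\em Every maximal separated system in $\binom{[n]}{r}$ has $r(n-r)+1$ members.}\medskip

{\bf Lemma 1.} (See \cite[Theorem 4]{DKK2}.) {\em Let $a,b,c,d\notin A$ be cyclically ordered. A maximal separated system in $\binom{[n]}{r}$ that contains $Aab$, $Abc$, $Acd$, $Ada$ also contains $Aac$ or $Abd$.}

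\section{Closed walks and related set-systems}

Place the $n$th roots of unity $\xi_1,\ldots,\xi_n$ in this order on the unit circle, and identify $i$ with $\xi_i$. Put $\xi(u)=\sum u_i\xi_i$ for $u\in\mathbb R^n$, and $\xi(X)=\xi(1_X)$.\medskip

{\bf Definition.} A \emph{closed walk} is a cyclic sequence $\K=(K_1,\ldots,K_m)$ in $\binom{[n]}{r}$ whose consecutive members are neighbors or equal. We denote by $\xi(\K)$ the closed polygonal curve through $\xi(K_1),\ldots,\xi(K_m)$, and by $\Sep(\K)$ the system of sets separated from all $K_i$.\medskip

The members of $\K$ need not be separated from one another, and the curve may cross itself.\medskip

{\bf Theorem 2.} {\em Let $\K$ be a closed walk. For $X\in\Sep(\K)-\K$, the curve $\xi(\K)$ avoids $\xi(X)$; let $w(X)$ be its winding number around this point. If $X,Y\in\Sep(\K)-\K$ and $w(X)\ne w(Y)$, then $X\|Y$.}\medskip

For a generalized necklace, $w$ equals $\pm1$ inside the curve and $0$ outside it. For a Grassmann necklace, these two regions correspond to the interior and the exterior \cite[Proposition 9.10]{OPS}. Thus Theorem~2 contains \cite[Theorem~3]{DKK2} and its extension to generalized necklaces in \cite{DKK3}.

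Let $u\in\mathbb R^n$ be nonzero with zero sum, and let $P$ be an open arc of the circle with distinct ends. We say that $P$ \emph{fits} $u$ if all $i$ with $u_i>0$ lie in $P$ and all $i$ with $u_i<0$ lie outside the closure $\overline P$. If $P$ has midpoint $\mu$ and length $2\theta$, this implies
\begin{equation}\label{fit}
\langle \xi(u),\mu\rangle=\sum_i u_i\bigl(\langle\xi_i,\mu\rangle-\cos\theta\bigr)>0 .
\end{equation}
Any two arcs fitting $u$ can be deformed into each other through such arcs, by sliding their ends.\medskip

{\bf Lemma 2.} {\em Let $K,K'$ be neighbors, both distinct from $X$ and separated from $X$. Then some arc fits both $1_K-1_X$ and $1_{K'}-1_X$.}\medskip

{\em Proof}. Write $K=Aa$, $K'=Ab$. We must show that no cyclically ordered quadruple alternates between $Aab-X$ and $X-A$. If $a\notin X$ and $b\in X$, these sets are $K-X$ and $X-K$, and we are done. The case $a\in X$, $b\notin X$ is symmetric.

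Let $a,b\notin X$. Since $K\|X$ and $K'\|X$, such a quadruple must have the form $a,c,b,d$ with $c,d\in X-K$. Then $|K-X|\ge2$, so there is $e\in A-X$. It can replace $a$ or $b$ in the quadruple, a contradiction. The case $a,b\in X$ follows by taking complements. \eop

{\em Proof of Theorem 2}. The first assertion follows from Lemma~2 and (\ref{fit}).

Let $z(t)$, $t\in\mathbb R$, run periodically along the closed polygon with vertices $1_{K_i}$ in $\mathbb R^n$, pausing at each vertex. There are continuous periodic families of arcs $P(t)$ fitting $z(t)-1_X$ and $Q(t)$ fitting $1_Y-z(t)$. Indeed, by Lemma~2 we can keep the arcs constant along each edge and move them during the pauses. By (\ref{fit}), $P$ makes $w(X)$ turns per period and $Q$ makes $w(Y)$ turns. Reversing the walk if necessary, assume that $w(Y)>w(X)$.

Lift the arcs continuously to real intervals $(p_1,p_2)$ and $(q_1,q_2)$, and put $\delta_k=q_k-p_k$. Both $\delta_k(t)$ tend to $\pm\infty$ as $t\to\pm\infty$. Let $t_1$ be the first time at which $\delta_1,\delta_2\ge0$, and let $t_0$ be the last time $t\le t_1$ at which $\delta_1,\delta_2\le0$. Strictly between $t_0$ and $t_1$, the numbers $\delta_1,\delta_2$ have constant opposite signs. Hence one of the arcs contains the other throughout $[t_0,t_1]$. Moreover, the arcs have the same initial point at one of the times $t_0,t_1$, and the same final point at the other. This holds for $t_0=t_1$ too.

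The rest of the argument uses only that the two fitted vectors add up to $1_Y-1_X$, so we may assume $P\subset Q$. Both vectors are nonnegative on $\overline P$, and the first is positive somewhere on it. Therefore $\overline P$ meets $Y-X$ and avoids $X-Y$. Likewise, the closed arc $Q^c$ complementary to $Q$ meets $X-Y$ and avoids $Y-X$.

Split the symmetric difference of $X$ and $Y$, read around the circle, into maximal runs of elements of $Y-X$ and of $X-Y$. For $t\in[t_0,t_1]$, the arc $\overline P$ stays in one component of the complement of $X-Y$ in the circle. So it always meets the same run $R$ of $Y-X$, and no other. Similarly, $Q^c$ always meets the same run $R'$ of $X-Y$. When $P$ and $Q$ have the same final point, $Q^c$ begins where $\overline P$ ends, so $R'$ immediately follows $R$. When they have the same initial point, we see that $R$ immediately follows $R'$. Thus there are only two runs, and $X\|Y$. \eop

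{\bf Corollary 1.} {\em If the closed walk $\K$ is a separated system, then each class $\mathcal D_j=\{X\in\Sep(\K)-\K:\ w(X)=j\}$ is pure.}\medskip

{\em Proof}. We argue as in \cite[Proposition 3]{DKK2}. Choose a maximal separated system in each class. Together with $\K$, they form a maximal separated system in $\binom{[n]}{r}$. Vary one choice and apply Theorem~1. \eop

The hypothesis of this corollary cannot be dropped. The reason is that the sets separated from two given sets need not form a pure system, as noted by Farber and Galashin \cite{FG}.\medskip

{\bf Example 1.} Let $n=7$ and $\K=(123,134,345,456,567,267,127)$. Then $\Sep(\K)$ consists of the seven intervals and the triples containing both or neither of $1,2$. Adding $124,125,126$ to the intervals gives a maximal separated system in $\Sep(\K)$, since a triple in $[3,7]$ with a gap at $x$ is not separated from $12x$. Adding $346,347,356,367$ instead gives a larger separated system. By Theorem~2, some class $\mathcal D_j$ is not pure.

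\section{Necklaces and positroids}

We encode Grassmann necklaces \cite{Po} as in \cite{KLS}. Let $f:\mathbb Z\to\mathbb Z$ be a bijection with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, and let $r$ be the average of $f(i)-i$. We call $f$ simply a \emph{permutation}. Its necklace $\N$ consists of the sets $N_a=\{f(j):\ j<a\le f(j)\}$, taken modulo $n$.

The segments $[i,f(i)]\subset\mathbb Z$ are called \emph{arrows}. An arrow \emph{covers} an interval $I=[a,b]$ if $i<a$ and $b<f(i)$. Let $\nu(I)=\nu_f(I)$ be the number of arrows contained in $I$, and $\kappa(I)$ the number of arrows covering $I$.

The \emph{positroid} $\Pos(\N)=\Pos(f)$ consists of the $r$-sets $X$ with $|X\cap[a,b]|\le|N_a\cap[a,b]|$ for all intervals. It contains $\N$ and is the set of bases of a matroid \cite{Po,Oh}, whose rank function we denote by $\rho$. Counting arrows gives
\begin{equation}\label{rank}
\rho(I)=|N_a\cap I|=|I|-\nu(I)=r-\kappa(I).
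\end{equation}
Thus an $r$-set $X$ is a basis if and only if
\begin{equation}\label{holes}
|I-X|\ge\nu(I)\quad\text{for all intervals } I .
\end{equation}

Two arrows are \emph{nested} if one contains the other. Let $\ell(f)$ be the number of nested pairs of distinct arrows, up to translation by $n$; these are the alignments of the necklace. Put
\[
d(f)=r(n-r)+1-\ell(f).
\]
A separated system in $\Pos(f)$ is \emph{full} if it has $d(f)$ members. By \cite[Theorem 4.7]{OPS}, every maximal separated system in $\Pos(f)$ that contains $\N$ is full. So $\Pos(f)$ is pure exactly when all its maximal separated systems are full.

We need three standard observations.\smallskip

\emph{Duality.} The complements of the bases form the positroid whose arrows are $[f(i),i+n]$. This operation reverses inclusions of arrows and preserves $d(f)$ and purity.\smallskip

\emph{Erasing.} An element $i$ is a loop (lies in no basis) if $f(i)=i$, and a coloop (lies in all bases) if $f(i)=i+n$. By (\ref{rank}), its arrow is nested with exactly $r$, respectively $n-r$, other arrows. Hence erasing $i$ from the ground set, from $f$ and from all bases preserves $d(f)$, as well as separation. For the empty ground set we put $d=1$.\smallskip

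\emph{Square rule.} If $a,b,c,e\notin A$ are cyclically ordered and $Aab$, $Ace$ are bases, then so are $Aac$ and $Abe$. This follows from (\ref{holes}), because an interval containing $a$ and $c$ contains $b$ or $e$, and symmetrically.\medskip

{\bf Theorem 3.} {\em Let $\C$ be any separated system in $\Pos(f)$. Then $|\C|\le d(f)$. If $\C$ is full, then for every interval $I$ it has a member $X$ with $|X\cap I|=\rho(I)$.}\medskip

We prove this in the next section. A maximal system need not attain the bound.\medskip

{\bf Example 2.} The necklace $\N=(125,235,345,456,156,126)$ defines the positroid of all triples in $[6]$ not contained in $[1,4]$. The system $\N\cup\{135,145\}$ is separated and has 8 members. The separated system
\[
\{126,\,156,\,345,\,456,\,136,\,145,\,146\}
\]
has 7 members and is maximal. Indeed, $146$ excludes $125,135,235$; the set $136$ excludes $245$; and $145$ excludes $236,246,256,346,356$.\medskip

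{\bf Example 3.} Let $m\ge2$, $n=5m+2$, and $e_j=n-j$ for $0\le j\le 3m$. The sets $Ae_j$ with $A\in\binom{[2m+1]}{m}$ form a positroid, the direct sum of two uniform matroids on complementary intervals. By Theorem~1, it contains a separated system of size $m(m+1)+1$. We construct a maximal one of size $6m$.

Write $A\ll B$ if all elements of $A-B$ are less than all elements of $B-A$. Take the $m$-subsets of $[1,m+1]$, the intervals $[j,j+m-1]$ with $3\le j\le m$, and the $m$-subsets of $[m+1,2m+1]$. They can be listed as $A_1,\ldots,A_{3m}$ with $A_i\ll A_k$ for $i<k$.

No other $A\in\binom{[2m+1]}{m}$ is comparable with all $A_i$. Such a set would lie between two consecutive intervals, so that $A=[j,j+m]-c$ with $2\le j\le m$ and $j<c<j+m$. But this set is incomparable with $[1,m+1]-j$ if $c\le m+1$, and with $[m+1,2m+1]-\{j+m\}$ otherwise.

The $6m$ sets $A_ie_{i-1}$, $A_ie_i$ form a separated system. Let $Ae_j$ be separated from it. If $A$ were incomparable with $A_i$, these sets would have three alternating elements, and comparing $e_j$ with $e_{i-1}$ or $e_i$ would supply a fourth. So $A=A_i$ for some $i$. Finally, $A_{i-1}e_{i-1}$ excludes $j<i-1$, and $A_{i+1}e_i$ excludes $j>i$.\medskip

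Two non-loops are \emph{parallel} if no basis contains both. Two elements are \emph{in series} if they are parallel in the dual. Call $f$ \emph{reduced} if $2\le f(i)-i\le n-2$ for all $i$. By (\ref{rank}), this means that there are no loops or coloops, and that no two consecutive elements are parallel or in series.\medskip

{\bf Theorem 4.} {\em For a reduced permutation $f$, the following are equivalent:

1) $\Pos(f)$ is pure;

2) $|f(i)-i-r|\le1$ for all $i$;

3) every $r$-set outside $\Pos(f)$ is an interval.}\medskip

The positroids in 2) and 3) are the sparse paving ones, described by Machacek and Nasr \cite{MN}. The substance of the theorem is the implication $1)\Rightarrow2)$. We prove the theorem in Section~6.

\section{Shifts and compressions}

Fix $a$. The \emph{shift} $\varphi$ replaces $a+1$ by $a$ in every set that contains $a+1$ but not $a$, and fixes all other sets. It identifies only \emph{twins}, that is, pairs $Sa$, $S(a+1)$ with $a,a+1\notin S$. The next lemma is in the spirit of the counting arguments of \cite{LZ,Sc}.\medskip

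{\bf Lemma 3.} {\em If $\C$ is separated, then $\varphi(\C)$ is separated and $|\varphi(\C)|\ge|\C|-1$.}\medskip

{\em Proof}. The entries of $1_{\varphi X}-1_{\varphi Y}$ at $a$ and $a+1$ do not have opposite signs, and their sum is the same as for $1_X-1_Y$. All other entries of the two vectors agree. Hence an alternating quadruple for $\varphi X,\varphi Y$ uses at most one of $a,a+1$, and it yields an alternating quadruple for $X,Y$.

Suppose that $\C$ contains two pairs of twins, given by $S\ne T$. Take $s\in S-T$ and $t\in T-S$. By symmetry we may assume that $a,a+1,s,t$ are cyclically ordered. This quadruple alternates for $Sa$ and $T(a+1)$, a contradiction. \eop

Call $|\C|-d(f)$ the \emph{excess} of a separated system $\C\subset\Pos(f)$. We now shorten an arrow without decreasing the excess. The operations on $f$ that we use also occur in the toggles of \cite{FS} and the recurrence of \cite{GL}.\medskip

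{\bf Lemma 4.} {\em Let $[a,b]$ be an arrow containing no other arrow, with $a<b<a+n$, and suppose that $a+1$ is not a coloop. Let $\C\subset\Pos(f)$ be separated. Then there is a permutation $f'$ with $f'(a+1)=b$ such that
\[
\varphi(\C)\subset\Pos(f'),\qquad |\varphi(\C)|-d(f')\ge|\C|-d(f),
\]
and $\nu_{f'}(J)=\nu_f(J)$ for all intervals $J$ containing $a$ and $a+1$.}\medskip

{\em Proof}. We have $b<f(a+1)\le a+n$. Exchanging $f(a)$ and $f(a+1)$, periodically, gives a permutation $g$ with $d(g)=d(f)-1$. Intervals with $n$ elements impose no condition in (\ref{holes}), so we need only check shorter ones. The functions $\nu_g$ and $\nu_f$ differ only on the intervals $J=[a+1,c]$ with $b\le c<f(a+1)$, where
\[
\nu_g(J)=\nu_f(J)+1=\nu_f([a,c])=\nu_f([a+2,c])+1 .
\]
Let $X\in\C$ and $Y=\varphi X$. We claim that $|J-Y|\ge\nu_g(J)$ for these $J$. If $a\in Y$, then $|J-Y|=|[a,c]-X|$. If $a\notin Y$, then $a+1\notin Y$ and $|J-Y|=|[a+2,c]-X|+1$. In both cases the claim follows from (\ref{holes}) for $X$.

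Furthermore, $|J-Y|\ge|J-X|$ unless $J$ ends with $a$. So $Y$ satisfies all inequalities (\ref{holes}) for $g$, except possibly those for intervals ending with $a$. If no member of $\varphi(\C)$ violates one of these, take $f'=g$ and apply Lemma~3.

Suppose that $Y=\varphi X$ violates the inequality for $J=[c,a]$. Then $X=T(a+1)$, $Y=Ta$, and $|J-X|=\nu_f(J)$. Applying (\ref{holes}) to $X$ gives
\[
\nu_f([c,a-1])<\nu_f(J),\qquad \nu_f([c,a+1])\le\nu_f(J).
\]
For $u=f^{-1}(a+1)$ and $v=f^{-1}(a)$, this means $u<c\le v$. Since $a$ is not a loop and $a+1$ is not a coloop, we get
\begin{equation}\label{uv}
a+1-n<u<c\le v<a .
\end{equation}
In particular, $g(u)=a+1$ and $g(v)=a$. Let $f'$ be obtained from $g$ by exchanging these two values, periodically. Then $d(f')=d(f)$ and $f'(a+1)=b$. The function $\nu_{f'}$ equals $\nu_g-1$ on the intervals $[c',a]$ with $u<c'\le v$, and equals $\nu_g$ elsewhere. Every violation is by exactly one and satisfies (\ref{uv}). Therefore $\varphi(\C)\subset\Pos(f')$.

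It remains to show that in this case $\C$ has no twins $Sa$, $S(a+1)$. Otherwise $|Ta\cap J|>\rho(J)\ge|Sa\cap J|$, so there are $t\in(T-S)\cap J$ and $s\in(S-T)-J$. The quadruple $t,a,a+1,s$ then alternates for $X$ and $Sa$, a contradiction. \eop

The \emph{trace} of a set $X$ outside an interval $I$ is $X-I$.\medskip

{\bf Proposition 1.} {\em Let $\C\subset\Pos(f)$ be separated and let $I$ be an interval. One can replace $I$ in the ground set by a subset $I'$, and find on the new ground set a positroid $\Pos(f')$ of rank $r'$ and a separated system $\C'\subset\Pos(f')$, so that:

a) $I'$ is independent and $r'-|I'|=r-\rho(I)$;

b) $\C$ and $\C'$ have the same set of traces outside $I$;

c) the excess of $\C'$ is at least that of $\C$.}\medskip

{\em Proof}. If $I$ contains a loop or a coloop, erase it. Otherwise, if $I$ contains an arrow, apply Lemma~4 to a shortest one. Each step preserves $r-\rho(I)$ and the set of traces, and does not decrease the excess. It either decreases $|I|$, or keeps $|I|$ and decreases the length of a shortest arrow in $I$. So the process stops. At the end the interval contains no arrow, and it is independent by (\ref{rank}). \eop

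We call this procedure the \emph{compression} of $I$.\medskip

{\em Proof of Theorem 3}. Compress the whole ground set. The resulting positroid has a single basis and $d(f')=1$. Hence the excess of $\C$ is at most zero. It follows that full systems are maximal, and that compression takes full systems to full systems.

Now let $\C$ be full. Compress $I$ to obtain $I'$ and $\C'$. Since $I'$ is independent, the complementary interval $J$ spans the dual positroid. The complements of the members of $\C'$ form a full system in the dual; compress $J$ there. By a), $J$ becomes a basis. This basis is an interval, so it belongs to the resulting maximal system. Its trace outside $J$ is empty, so by b) some member of $\C'$ contains $I'$. That member has $r'-|I'|=r-\rho(I)$ elements outside $I'$. By b) again, some member of $\C$ has $r-\rho(I)$ elements outside $I$, as required. \eop

The second part of Theorem~3 gives an obstruction to purity, which explains Example~2.\medskip

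{\bf Proposition 2.} {\em Let $\Pos(f)$ be pure and without coloops. Let $I=[s,t]$, $s<t$, be an interval such that $\rho(I)<r$ and $\{s,t\}$ is independent. Then $\rho([s+1,t-1])<\rho(I)$.}\medskip

{\em Proof}. Suppose that the two ranks are equal. Choose a basis $X\supset\{s,t\}$ with $|X\cap I|=\rho(I)$. It has an element outside $I$. This element is not a coloop, so it can be exchanged for another element, necessarily outside $I$. We obtain a basis $X'$ which is a neighbor of $X$ and agrees with it on $I$.

By purity, $X$ and $X'$ lie in a full system. By Theorem~3, this system has a member $Z$ with $\rho(I)$ elements in $[s+1,t-1]$. Then $s,t\notin Z$, and there is $z\in Z-X$ between $s$ and $t$. The traces of $X,X',Z$ outside $I$ have equal sizes, and the first two are different. So we may assume that there is $z'\in Z-X$ outside $I$. The quadruple $s,z,t,z'$ alternates for $X$ and $Z$, a contradiction. \eop

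\section{Proof of Theorem 4}

The implication $3)\Rightarrow1)$ follows from Theorem~1: adding the missing intervals to a maximal separated system in $\Pos(f)$ gives a maximal one in $\binom{[n]}{r}$.

Assume 2), and let an $r$-set $X$ satisfy $|X\cap J|>\rho(J)$ for an interval $J$. By (\ref{rank}), $J$ contains an arrow and is covered by an arrow. All arrows have between $r$ and $r+2$ elements. Hence $|J|=r$, $\rho(J)=r-1$, and $X=J$. This proves 3).

Now let $f$ be reduced and $\Pos(f)$ pure. Both assumptions are invariant under duality. We prove 2) in four steps.\medskip

1. \emph{No two elements are parallel or in series.} Otherwise choose such a pair, represented by integers $s<t$ with $t-s$ minimum. Then $2\le t-s\le n-2$. By duality, assume that $s,t$ are parallel. Put $L=[s+1,t-1]$.

All bases containing $s$ have the same number $m$ of elements in $L$. Indeed, these bases are connected by single exchanges. So otherwise there are bases $Asx$ and $Asy$ with $x\in L$ and $y\notin[s,t]$. Then $Aty$ is a basis, and the square rule makes $Ast$ a basis, which is impossible.

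It follows that $\rho([s,t])=m+1$. The pairs $\{s,s+1\}$ and $\{s,t+1\}$ are independent, the latter because $\{t,t+1\}$ is. Hence $m\ge1$ and $m+1<r$.

There are no coloops, and $t-s$ is minimum, so some basis avoids $s+1$ and $t-1$. We can choose it to contain $s$. Thus $L'=[s+2,t-2]$ has rank at least $m$; in particular, it is nonempty. By minimality, Proposition~2 applies to each of $[s,t-1]$, $[s+1,t]$ and $L$. The first two applications give
\[
\rho([s+1,t-2])\le m,\qquad \rho([s+2,t-1])\le m .
\]
So $L'$ spans both $s+1$ and $t-1$, and $\rho(L')=\rho(L)$. This contradicts the third application.\medskip

2. \emph{Being nested is an equivalence relation on arrows.} Suppose that an arrow contains two non-nested arrows $[s,s']$ and $[t',t]$, where $s<t'$ and $s'<t$. Then it covers $I=[s,t]$, so $\rho(I)<r$. Deleting both ends of $I$ decreases $|I|$ and $\nu(I)$ by two, and hence preserves the rank. By Step~1, this contradicts Proposition~2.

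Thus two arrows contained in a common arrow are nested. By duality, so are two arrows containing a common arrow. This proves transitivity.

Each class is a chain under inclusion. If $\alpha\supset\beta$ are consecutive in a chain, their left ends differ by one. Indeed, an arrow starting strictly between these ends is contained in $\alpha$ or contains $\beta$, so it would lie between them in the chain. The same holds for right ends.\medskip

3. \emph{Every class has at most two arrows.} Otherwise the three largest arrows of some class are
\[
[x-2,y+2]\supset[x-1,y+1]\supset I=[x,y].
\]
The interval $I$ is dependent, and $\rho(I)=r-2$. As $f$ is reduced, $|I|+3\le n-2$. So the elements
\[
p_1=y+1,\quad p_2=y+2,\quad p_3=y+3,\quad p_4=x-2,\quad p_5=x-1
\]
of $[n]-I$ are distinct and follow $I$ in this cyclic order.

Let $B$ be any maximal independent subset of $I$. No arrow covers $[x,y+2]$ or $[x-2,y]$, so $Bp_1p_2$ and $Bp_4p_5$ are bases. We claim that $Buv$ is a basis for all distinct $u,v\in\{p_2,p_3,p_4\}$. We must check that $|Buv\cap J|\le\rho(J)$ for every interval $J$. This is clear if $J$ avoids $\{u,v\}$, and it follows from Step~1 if $J$ avoids $I$. In the remaining case $J$ contains $\{p_1,p_2\}$ or $\{p_4,p_5\}$, whence $\rho(J)\ge|B\cap J|+2$.

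Add an element of $I-B$ to $B$, obtaining a set $W$. By Step~1, the circuit in $W$ has three elements $w_1<w_2<w_3$, in the order of $I$. The sets $B_k=W-w_k$ are maximal independent subsets of $I$. Consider the seven bases
\[
B_1p_1p_2,\ \ B_1p_2p_3,\ \ B_2p_2p_3,\ \ B_2p_2p_4,\ \ B_2p_3p_4,\ \ B_3p_3p_4,\ \ B_3p_4p_5 .
\]
They are pairwise separated. Indeed, let $X$ precede $Y$ in this list, and let $Y$ use $B_k$. Reading around the circle from $w_k$, we meet all of $X-Y$ before $Y-X$. By purity, the seven sets lie in a full system $\C$.

Compress $I$. We get a full system $\C'\subset\Pos(f')$, with $|I'|=r'-2$. Since the traces are preserved, $\C'$ contains $I'p_1p_2$, $I'p_2p_4$ and $I'p_4p_5$. Extend $\C'$ to a maximal separated system in the Grassmannian on the new ground set. This system contains the interval $I'p_5p_1$. By Lemma~1, it contains $I'p_1p_4$ or $I'p_2p_5$. Both sets belong to $\Pos(f')$ by the square rule. Since $\C'$ is maximal in $\Pos(f')$, it contains one of them.

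Therefore $\C$ has a member $Z$ whose trace outside $I$ is $\{p_1,p_4\}$ or $\{p_2,p_5\}$. Note that $|Z\cap I|=r-2$, while $|W|=r-1$; take $w\in W-Z$. In the first case, the quadruple $w,p_1,p_2,p_4$ alternates for $Z$ and one of $B_1p_2p_3$, $B_2p_2p_3$. In the second case, $w,p_2,p_3,p_5$ alternates for $Z$ and one of $B_2p_3p_4$, $B_3p_3p_4$. This is a contradiction.\medskip

4. Apply (\ref{rank}) to the interval $[i+1,f(i)-1]$. It shows that $f(i)-i-r$ is the number of other arrows contained in $[i,f(i)]$ minus the number of other arrows containing it. By Step~3, $|f(i)-i-r|\le1$. Theorem~4 is proven. \eop

Finally, consider an arbitrary positroid. A \emph{core} of it is obtained by repeating the following operations as long as possible: erase a loop or a coloop; delete the second of two consecutive parallel elements; dually, contract the second of two consecutive elements in series. A core is reduced or has an empty ground set.\medskip

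{\bf Corollary 2.} {\em Let $\M_0$ be a core of a positroid $\M$. If $\M$ is pure, then so is $\M_0$. If both $\M_0$ and its dual have matroid rank at least $4$, then $\M$ is pure if and only if $\M_0$ satisfies the conditions of Theorem~4 and differs from $\M$ only by loops and coloops.}\medskip

{\em Proof}. For the first assertion it suffices, by duality, to treat one deletion. Let $f(a)=a+1$ and $n\ge2$. In the proof of Lemma~4 we then have $u=a$, so (\ref{uv}) cannot hold. Hence $\varphi(\Pos(f))\subset\Pos(g)\subset\Pos(f)$. As $a+1$ is a loop of $g$, the positroid $\Pos(g)$ consists of the bases avoiding $a+1$.

Let $\C_0$ be a maximal separated system in $\Pos(g)$. If $\Pos(f)$ is pure, $\C_0$ extends to a full system $\C$ in $\Pos(f)$. By Lemma~3 and maximality, $\varphi(\C)=\C_0$ and $|\C_0|\ge d(f)-1=d(g)$. So $\Pos(g)$ is pure.

For the second assertion, suppose that $\M$ is pure and that a deletion or a contraction was used. By duality, we may assume that the last such step was a contraction. It was applied to a pure positroid $\M_1$ with $a,a+1$ in series. Erase the loops and coloops of $\M_1$, and let $I$ be the complement of $\{a,a+1\}$. This interval does not span $\M_1$, and the restriction of $\M_1$ to $I$ is $\M_0$ with at most one element deleted.

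The ends of $I$ are independent, by Step~1 applied to $\M_0$. The rest of $I$ misses at most three elements of $\M_0$, so it has at least $r_0+1$ elements, where $r_0$ is the matroid rank of $\M_0$. It therefore contains an $r_0$-set which is not an interval, and this set is a basis of $\M_0$ by Theorem~4. This contradicts Proposition~2. The converse is immediate. \eop

{\bf Remark.} Theorem~4 and Corollary~2 decide purity for every positroid, apart from those obtained by series and parallel extensions from a pure (possibly empty) core of rank or corank at most $3$. We do not classify these, and both answers occur among them. Example~2 is not pure. On the other hand, $\binom{[5]}{2}-\{12,13,23\}$ is pure although $13$ is not an interval: the separated pairs among its non-interval members form the path $14,24,25,35$. So the hypothesis in Theorem~4 that $f$ is reduced cannot simply be omitted.

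\end{document}
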